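\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\id}{{\rm id}}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\om}{\omega}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\OO}{{\cal O}}
\newcommand{\LL}{{\cal L}}
\newcommand{\KK}{{\cal K}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Vey--Eliasson theorem in infinite dimensions\\ without analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
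\maketitle

\begin{abstract}
Let $H_j=\frac12|u_j|^2+\dots$, $j\ge1$, be commuting functions defined near the origin of a Hilbert space of sequences. We prove that they admit Birkhoff coordinates as soon as the family $(H_j)$ and the family of its Hamiltonian vector fields are twice continuously differentiable in natural norms. The coordinates are $C^\infty$ or analytic if the vector fields are, and for fields of class $C^r$ they are of class $C^s$ for every $s<r$. If the nonlinear parts of the fields are $\kappa$-smoothing, so is the nonlinear part of the normalising map. This removes three hypotheses from the theorem of Kuksin and Perelman: analyticity, the bounds on Cauchy majorants, and the representation of the integrals as squared moduli of coordinates. In the smooth and analytic classes the remaining hypotheses characterise the foliations which have Birkhoff coordinates.
\end{abstract}

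\tableofcontents
\setcounter{section}{-1}

\section{Introduction}\label{s0}

Consider $n$ commuting functions $H_j(u)=\frac12|u_j|^2+O(|u|^3)$ near the origin of $\C^n=\R^{2n}$. After a symplectic change of variables their joint level sets become the standard tori $\{|u_j|={\rm const}_j\}$. For analytic functions this was proved by Vey \cite{V}, and for smooth functions by Eliasson \cite{E}; see also \cite{DM,I,Z}. The new variables are called Birkhoff coordinates.

Kuksin and Perelman \cite{KP} obtained a version of this result for infinitely many degrees of freedom. Their phase space is a weighted $\ell^2$-space $h^m$, $m\ge0$, and they assume that

\begin{itemize}
\item[(K1)] $H_j=\frac12|G_j|^2$, where $G=(G_1,G_2,\dots)$ is a local diffeomorphism of $h^m$ with $G(0)=0$, $dG(0)=\id$, and both $G-\id$ and $dG(u)^*-\id$ map $h^m$ to $h^{m+\kappa}$, $\kappa\ge0$;
\item[(K2)] these two maps are analytic in $u$;
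\item[(K3)] they remain analytic when all Taylor coefficients are replaced by their moduli.
\end{itemize}

\noindent
They conclude that $G$ can be replaced by a symplectic map with the same properties and the same tori. In finite dimensions the existence of coordinates like $G$, adapted to the level sets, is proved rather than assumed. This is the first half of Eliasson's argument, see Remark~5 in \cite[Section~1]{KP}.

Quantitative and tame versions of the theorem of \cite{KP} are due to Bambusi and Maspero \cite{BM,M}. The closest result to ours is that of Bambusi and Stolovitch \cite{BS}. They dispense with (K1), and assume instead that the vector fields are analytic and that the majorants of their nonlinear parts have an analytic sum. Away from the singular set, a Liouville--Arnold theorem in weighted $\ell^\infty$-spaces was proved by Baroni, Massetti and Procesi \cite{BMP}, again for majorant analytic integrals. We know of no earlier result of this kind for non-analytic integrals in infinite dimensions.

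We prove that the whole of Eliasson's elliptic theorem holds in Hilbert space. In the simplest case it suffices to replace $\R^{2n}$ by $\ell^2$ and $\R^n$ by $\ell^1$.

\begin{theorem}\label{tA}
Let $H=(H_1,H_2,\dots)$ be a $C^\infty$ map from a neighbourhood of the origin in $h^0=\ell^2(\C)$ to $\ell^1(\R)$. Assume that its components commute and that $H_j=\frac12|u_j|^2+O(\|u\|^3)$. Then there is a germ of a $C^\infty$ symplectomorphism $\Psi$ of $h^0$, with $\Psi(0)=0$ and $d\Psi(0)=\id$, which takes the level sets of $H$ to the tori $\{|v_j|={\rm const}_j,\ j\ge1\}$.
\end{theorem}

Our main result, Theorem~\ref{t1}, also covers the spaces $h^m$, the smoothing property, finite differentiability and analyticity. In the setting of \cite{KP} it gives the following.

\begin{theorem}\label{tB}
Let the functions $H_j$ commute and satisfy {\rm(K1)}, where $G-\id$ and $u\mapsto dG(u)^*-\id$ are $C^r$ maps, $r\ge2$, with values in $h^{m+\kappa}$ and in $\LL(h^m,h^{m+\kappa})$. Then the $H_j$ admit Birkhoff coordinates $\Psi$ such that $\Psi-\id$ maps a neighbourhood of the origin in $h^m$ to $h^{m+\kappa}$. This map is of class $C^s$ for all real $s<r$. It is $C^\infty$ or analytic if the two given maps are.
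\end{theorem}

In Section~\ref{s2} we show that the hypotheses of the main theorem are necessary in the smooth and analytic classes, that $\ell^1$ in Theorem~\ref{tA} cannot be replaced by any $\ell^p$ with $p>1$, and that for finite $r$ one cannot reach $s>r$. We do not settle the endpoint $s=r$ for the symplectic map $\Psi$. We do reach it for the torus action, and for coordinates which are not required to be symplectic.

Two standard tools are unavailable here. There is no induction on the number of degrees of freedom, and a Hilbert space has no smoothing operators of the kind used in the Nash--Moser method \cite{Mo2}. Instead we write down explicit approximate coordinates $F_n$, by applying polynomials in a fixed operator, averaging along the commuting flows, to the identity map. Their $C^2$-norms grow at most exponentially. If $F_n$ normalises the system up to an error $\eta$, then the conservation laws force the orbits to close up to an error of about $\eta^{3/2}$ (Section~\ref{s5}). If the orbits close up with this accuracy, then $F_{n+1}$ normalises the system with about the same accuracy (Section~\ref{s3}). The resulting induction is carried out in Section~\ref{s4}.

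Several ingredients are classical. The reduction of a normal form problem to the construction of a torus action follows \cite{E,Z}, and we linearise the action by Bochner's formula \cite{B}. The symplectic correction uses the Moser--Weinstein path method \cite{Mo1,W}, as in \cite{E,KP}, and for finite $r$ an iterated averaging in the spirit of \cite{GKR}. The estimate for the averaging operator combines a coupling of Dobrushin's type \cite{D} with Grothendieck's inequality.

\section{The main theorem}\label{s1}

Let $h^s$ be the real Hilbert space of complex sequences $u=(u_j,\ j\ge1)$ with the norm $\|u\|_s^2=\sum j^{2s}|u_j|^2$ and scalar product $\langle\cdot,\cdot\rangle_s$. Fix $m\ge0$ and $\kappa\ge0$, write $\|\cdot\|=\|\cdot\|_m$, and let $\OO_\vr$ be the open ball of radius $\vr$ about the origin in $h^m$. Gradients $\nabla f$ and adjoints $A^*$ refer to $\langle\cdot,\cdot\rangle_0$. The symplectic form is $\om_0(\xi,\zeta)=\langle i\xi,\zeta\rangle_0$, and the Hamiltonian vector field of $f$ is $i\nabla f$. Two functions $f,g$ commute if $\langle i\nabla f,\nabla g\rangle_0=0$.

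We use three spaces of real sequences: $\ell^\infty$, $\ell^\infty_\kappa$ and $\ell^1_{2m}$. Their norms are
$$
|a|=\sup_j|a_j|,\qquad \sup_j j^\kappa|a_j|,\qquad \sum_j j^{2m}|a_j| .
$$
Products and exponentials of sequences are taken componentwise. The maps $u\mapsto e^{i\theta}u$, $\theta\in\ell^\infty$, are called rotations. We put
$$
I:h^m\to\ell^1_{2m},\qquad I_j(u)=\tfrac12|u_j|^2 .
$$
Smoothness is understood in the sense of Fr\'echet, $C^\om$ means real analytic, and $C^s$ is the H\"older class if $s$ is not an integer. Let $r\in\{2,3,\dots,\infty,\om\}$.

\begin{definition}
Real functions $H_1,H_2,\dots$, defined in a neighbourhood $\OO$ of the origin in $h^m$, form an {\it $(r,\kappa)$-admissible} system if
\begin{itemize}
\item[i)] the map $H=(H_j):\OO\to\ell^1_{2m}$ is $C^2$, and $H-I$ vanishes at the origin together with its first and second differentials;
\item[ii)] the Hamiltonian vector fields of the functions $H_a=\sum a_jH_j$, $a\in\ell^\infty$, are
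$$
X_a(u)=iau+P_a(u),\qquad P_a(u)=P(u)a,
$$
where $P:\OO\to\LL(\ell^\infty,h^{m+\kappa})$ is of class $C^r$.
\end{itemize}
\end{definition}

\begin{theorem}\label{t1}
Let $H_1,H_2,\dots$ be an $(r,\kappa)$-admissible system of commuting functions. Then there is a diffeomorphism $\Psi$ of a neighbourhood $U$ of the origin in $h^m$ onto a ball $\OO_\delta$, with $\Psi(0)=0$ and $d\Psi(0)=\id$, such that
\begin{itemize}
\item[a)] the maps $H$ and $I\circ\Psi$ have the same level sets in $U$;
\item[b)] $\Psi^*\om_0=\om_0$;
\item[c)] the map $\Psi-\id:U\to h^{m+\kappa}$ is of class $C^r$ if $r=\infty$ or $r=\om$, and of class $C^s$ for all real $s<r$ if $r$ is finite;
\item[d)] for every $r$, the Hamiltonian vector fields of the functions $\sum c_jI_j\circ\Psi$, $c\in\ell^\infty$, are $C^r$. They are conjugated to the linear fields $icv$ by one local diffeomorphism $F$, not necessarily symplectic, such that $F-\id:U\to h^{m+\kappa}$ is $C^r$.
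\end{itemize}
\end{theorem}

The proof occupies Sections~\ref{s3}--\ref{s5}.
\smallskip

\noindent{\it Remarks.} 1) By b), $d\Psi(u)^*=-i\,d\Psi(u)^{-1}i$ on $h^m$. So $d\Psi(u)^*-\id$ is also $\kappa$-smoothing.

2) By a), each $H_j$ is a function of the actions $I\circ\Psi$. If $r=\infty$, this function has continuous derivatives of all orders along the convex set $I(\OO_\delta)\subset\ell^1_{2m}$, by repeated use of Lemma~\ref{l1}~ii).

3) Systems with $n<\infty$ degrees of freedom are included: put $H_j=I_j$ for $j>n$. For them admissibility means that the $H_j$ are $C^{r+1}$ and $H_j=I_j+O(|u|^3)$. Thus three derivatives suffice for every $n$.

4) We assume no majorant bounds and claim none for $\Psi$. For $r=\om$, condition ii) is implied by the summability hypothesis of \cite{BS}. That paper does not use i), which for $m>0$ is a separate requirement, and it also treats non-Hamiltonian families.

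\section{Consequences and optimality}\label{s2}

\begin{proof}[Proof of Theorems~\ref{tA} and~\ref{tB}]
In Theorem~\ref{tA} condition i) is assumed. The operator $-iP(u)$ is the adjoint of $d(H-I)(u)\in\LL(h^0,\ell^1)$, so ii) holds with $r=\infty$ and $\kappa=0$. In Theorem~\ref{tB} we have $H=I\circ G$, which gives i), and
$$
\nabla H_a(u)-au=a\,(G(u)-u)+(dG(u)^*-\id)\,aG(u),
$$
which gives ii). In both cases Theorem~\ref{t1} applies.
\end{proof}

For $r=\infty$ or $\om$, admissibility is exactly what Birkhoff coordinates require.

\begin{proposition}\label{p1}
Let $r=\infty$ or $\om$. A germ of a partition of $h^m$ is the partition into level sets of $I\circ\Psi$, for some $\Psi$ with $\Psi(0)=0$, $d\Psi(0)=\id$ satisfying b) and c), if and only if it is the partition into level sets of an $(r,\kappa)$-admissible system of commuting functions.
\end{proposition}

\begin{proof}
One implication is Theorem~\ref{t1}. Conversely, the functions $I_j\circ\Psi$ commute. By Remark~1 they satisfy the hypotheses of Theorem~\ref{tB}, and we have just seen that such a system is admissible.
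\end{proof}

\begin{proposition}\label{p2}
There are commuting functions $H_j=I_j+O(\|u\|^3)$ such that $H:h^0\to\ell^p$ is a continuous polynomial for every $p>1$, but a) holds for no homeomorphism $\Psi:U\to\OO_\delta$ with $\Psi(0)=0$.
\end{proposition}

\begin{proof}
Divide the indices into blocks of lengths $2^l$, $l\ge1$. Let ${\bf e}_l$ be the unit vector whose entries equal $2^{-l/2}$ in the $l$-th block and vanish elsewhere, and let $x_l=\langle u,{\bf e}_l\rangle_0$. On the $l$-th block consider the symplectic shear $G(u)=u+ilx_l^2{\bf e}_l$, and put
$$
H_j=\tfrac12|G_j|^2=I_j+l\,2^{-l/2}x_l^2\Im u_j+l^22^{-l-1}x_l^4 .
$$
These functions commute. For $1<p\le2$ and $\|u\|\le1$, the $\ell^p$-norm of the $l$-th block of $H-I$ is at most $2l^22^{-l(1-1/p)}$, which is summable.

The $G$-preimage of the circle $\{e^{it}(l^{-1/2}+i){\bf e}_l\}$ is a closed curve on which $H$ is constant. It contains $l^{-1/2}{\bf e}_l$ and $i(1+1/l)^{1/2}{\bf e}_l$. Suppose that a) holds and $l$ is large. The part of the curve inside $U$ lies in the compact torus through $l^{-1/2}{\bf e}_l$, so by connectedness the whole curve does. These tori shrink to the origin as $l\to\infty$, while the curves do not.
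\end{proof}

\begin{proposition}\label{p3}
For each finite $r\ge2$ there is an $(r,\kappa)$-admissible system of commuting functions for which no $\Psi$ satisfying a), b), $\Psi(0)=0$ and $d\Psi(0)=\id$ is of class $C^s$ with $s>r$.
\end{proposition}

\begin{proof}
Take $g\in C^{r+1}(\R)$ with $g(0)=0$, such that $g^{(r+1)}$ is H\"older continuous on no interval. Put $H_1=\frac12|u_1-g(I_2)|^2$ and $H_j=I_j$ for $j\ge2$. Under the flow of $H_1$ the quantity $u_1-g(I_2)$ is multiplied by $e^{it}$, and $\dot u_2=-i\,g'(I_2)\Re(u_1-g(I_2))\,u_2$. So the flow is $2\pi$-periodic, and its time-$\pi$ map sends $u_2$ to $u_2\exp(2ig'(I_2)\Im u_1)$. This map is not $C^s$ in any neighbourhood of the origin.

Suppose that $\Psi\in C^s$. The function $H_1\circ\Psi^{-1}$ is rotation invariant and $C^2$. By Lemma~\ref{l1} its flow is $v\mapsto e^{it\mu(v)}v$ with continuous $\mu$. By periodicity $\mu$ has integer entries, so it is constant. Then the time-$\pi$ map of $H_1$ is $C^s$, a contradiction.
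\end{proof}

\section{Properties of two averaging operators}\label{s3}

For a map $G$ with values in $h^m$, $|G|_s$ denotes its $C^s$-norm on its domain. If the values are measured in $h^{m+\kappa}$ we write $|G|_s^+$. Unless stated otherwise, $C$ and the constants in $O(\cdot)$ are absolute, and $C$ may change from line to line.

On a ball $\OO_\vr$, $1\le\vr\le5$, and for values in any Banach space, the usual interpolation inequality holds:
\begin{equation}\label{int}
|G|_s\le C_l\,|G|_0^{1-s/l}|G|_l^{s/l},\qquad 0\le s\le l,\quad l\in\N .
\end{equation}
Indeed, for $t\le1$ the Taylor polynomial of degree $l-1$ at $u$ is bounded by $|G|_0+C_lt^l|G|_l$ on the ball $u+t(\OO_\vr-u)$. This bounds its coefficients, and it remains to optimise in $t$. Non-integer $s$ follow from the two adjacent integers.

A family of maps $G_\iota$ is {\it uniformly $C^s$} if $u\mapsto(G_\iota(u))_\iota$ is a $C^s$ map into the space of bounded families with the supremum norm. A continuous map is bounded near a compact set, and its continuity at the points of this set is uniform. Hence the standard proofs show that uniform smoothness is preserved by compositions and by passing to flows, provided that for each $u$ the outer map, or the vector field, is evaluated on a compact subset of its domain. It is also preserved by integration in $\iota$. Below, these compact sets are tori or pieces of orbits.

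Put $Q=[-\pi,\pi)^\N$ and $\KK=\{0,\pm1\}^\N$. The symbol $\int\dots d\theta$ means integration over $Q$ with respect to the product of the normalised Lebesgue measures. Every $a$ with $|a|\le1$ can be written as $\sum_{l\ge1}2^{-l}k^l$ with $k^l\in\KK$. So the norm of an operator on $\ell^\infty$ can be computed on $\KK$.

An operator $B\in\LL(\ell^\infty)$ is called a {\it matrix} if $(Ba)_j=\sum_lB_{jl}a_l$. Equivalently, $B$ is continuous on bounded sets in the product topology. Matrices form a closed subalgebra, and $\|B\|=\sup_j\sum_l|B_{jl}|$.

\subsection*{Averaging along the rotations}

For a map $Y$ on $\OO_\vr$ put
$$
MY(v)=\int e^{-i\theta}Y(e^{i\theta}v)\,d\theta .
$$
The map $MY$ commutes with the rotations, and $M$ does not increase $C^s$-norms. Let $v^{j,t}$ be the vector $v$ with $v_j$ replaced by $tv_j$.

\begin{lemma}\label{l1}
i) Let $Y:\OO_\vr\to h^{m+\kappa}$ be $C^s$, $s\ge1$. Then $MY(v)=\la[Y](v)\,v$, where
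\begin{equation}\label{lam}
\la_j[Y](v)=\int_0^12t\,\frac{\p(MY)_j}{\p v_j}(v^{j,t})\,dt
\end{equation}
and $\p/\p v_j$ is the Wirtinger derivative. The map $\la[Y]:\OO_\vr\to\ell^\infty_\kappa\otimes\C$ is rotation invariant and $C^{s-1}$, with $C^{s-1}$-norm at most $|Y|_s^+$. The same holds with $\kappa$ replaced by $0$, and for uniformly smooth families.

ii) Let $f$ be a rotation invariant $C^s$ map, $s\ge2$, from $\OO_\vr$ to a Banach space $\cal E$. Regarded as a function of $I$, it has a derivative $f'$ along the segments in $I(\OO_\vr)$. Here $f':\OO_\vr\to\LL(\ell^1_{2m},{\cal E})$ is rotation invariant and $C^{s-2}$, and $\sup\|f'\|\le\sup\|d^2f\|$.
\end{lemma}

\begin{proof}
i) Freeze all variables except $z=v_j$. By equivariance $(MY)_j$ vanishes at $z=0$ and has the form $\mu(|z|^2)z$. Its derivative in $z$ is $(x\mu(x))'$ at $x=|z|^2$, and integration gives \eqref{lam}. The remaining assertions follow from two facts. The $j$-th diagonal block of $A\in\LL(h^m,h^{m+\kappa})$ has norm at most $j^{-\kappa}\|A\|$, and the set $\{v^{j,t}:j\ge1,\ 0\le t\le1\}$ is compact.

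ii) Put $f'(v)J=\sum_jJ_j\int_0^1t\,\Delta_jf(v^{j,t})\,dt$, where $\Delta_j$ is the Laplacian in $v_j$. This map has the stated smoothness and bound, and the same computation gives $df=f'\,dI$. If $J^t$ is a segment of finitely supported points of $I(\OO_\vr)$, we integrate this identity along the path $\sqrt{2J^t}$. General segments follow by density.
\end{proof}

For a family of vector fields $Y_a$ on $\OO_\vr$, linear in $a\in\ell^\infty$, we define the {\it normal part} $N_a$ and the {\it remainder} $R_a$ by
\begin{equation}\label{NR}
\Omega(v)a=\Im\la[Y_a](v),\qquad N_a(v)=i(\Omega(v)a)v,\qquad R_a=Y_a-N_a .
\end{equation}
Then $\la[R_a]$ is real. Since $N_a(v)=\frac12\big(MY_a(v)-\overline{MY_a(\bar v)}\big)$, we have
\begin{equation}\label{Nest}
|N_a-iav|_s\le|Y_a-iav|_s .
\end{equation}

\subsection*{Averaging along the flows}

Let $H$ be as in Theorem~\ref{t1}. By i), $P(0)=0$ and $dP(0)=0$. Replacing $H(u)$ by $t^{-2}H(tu)$ with small $t$, we may assume that $\OO=\OO_5$ and that the $C^2$-norms of $P$ and of $H-I$ are at most $\e$. Here $\e\le1$ will be chosen later.

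The series $P_a(u)=\sum a_jP_{1_j}(u)$, where $1_j$ is the $j$-th basis vector, converges coordinatewise by i). It converges in $h^{m+\kappa}$, uniformly in $|a|\le1$. Otherwise there would be disjointly supported $a^l$ with $|a^l|\le1$ and $\|P_{a^l}(u)\|_{m+\kappa}\ge c>0$, and a choice of signs would give $\|\sum_{l\le n}\pm P_{a^l}(u)\|_{m+\kappa}^2\ge nc^2$, contrary to ii). Thus $P_a(u)$ and $X_a(u)$ are continuous in $a$, on bounded sets, in the product topology.

The set $D=\{u\in\OO_5:\sum j^{2m}H_j(u)<8\}$ lies between $\OO_3$ and $\OO_{9/2}$, and $H$ is conserved by the fields $X_a$. So these fields are complete in $D$. They commute, and their time-one maps $\vp^a$ are symplectic and satisfy $\vp^{a+b}=\vp^a\circ\vp^b$. From
\begin{equation}\label{duh}
\vp^a(u)=e^{ia}u+\int_0^1e^{i(1-t)a}P_a(\vp^{ta}(u))\,dt
\end{equation}
and Gronwall's lemma we get
\begin{equation}\label{flow}
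\|\vp^a(u)-\vp^a(u')\|\le e^{\e|a|}\|u-u'\|,\qquad
|\vp^a-e^{ia}|_2^+\le2\e|a|\,e^{2\e|a|}.
\end{equation}
Gronwall's lemma also shows that $\vp^a(u)$ is continuous in $a$, on bounded sets, in the product topology. Hence the sets $\{\vp^a(u):|a|\le L\}$ are compact. Consequently the maps $(b,u)\mapsto\vp^{a+b}(u)-e^{i(a+b)}u$, $|a|\le L$, are uniformly $C^r$ from $\ell^\infty\times D$ to $h^{m+\kappa}$. (Until Step~3 of Section~\ref{s4} we treat $r=\om$ as $r=\infty$.)

For a map $G:D\to h^s$, where $s=m$ or $s=m+\kappa$, put
$$
TG(u)=\int e^{-i\theta}G(\vp^\theta(u))\,d\theta .
$$
Let $0<\beta\le1/10$.

\begin{definition}
A point $u\in D$ is {\it $\eta$-periodic with matrix $B$} if $\|B-1\|\le\beta$ and $\|\vp^{2\pi Bk}(u)-u\|\le\eta$ for all $k\in\KK$. In this case we write
$$
u^\theta=\vp^{B\theta}(u),\qquad \widehat G=\int e^{-i\theta}G(u^\theta)\,d\theta .
$$
\end{definition}

The operator $T$ does not involve $B$. Nevertheless its powers approximate $\widehat G$, up to a diagonal factor.

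\begin{lemma}\label{l2}
Let $u$ be $\eta$-periodic with matrix $B$, and let $G:D\to h^s$ be bounded by $1$ and $1$-Lipschitz. Put $\Omega=B^{-1}$ and $\tau=\int e^{i(\Omega-1)\theta}d\theta$, so that $|\tau-1|\le2\pi\beta$. Then for $l\ge1$ and $\theta\in Q$
$$
\|T^lG(u^\theta)-\tau^le^{i\theta}\widehat G\|_s\le C^l(\beta^{l/2}+\eta).
$$
\end{lemma}

\begin{proof}
Put $f(\theta)=e^{-i\theta}G(u^\theta)$ for $\theta\in\ell^\infty$. By \eqref{flow}, $\|f(\theta+2\pi k)-f(\theta)\|_s\le e^{2|\theta|}\eta$ for $k\in\KK$. An integer vector of norm $O(l)$ is a sum of $O(l)$ elements of $\KK$. So for $|\theta|=O(l)$ the function $f$ is $2\pi$-periodic up to $O(C^l\eta)$. In particular,
\begin{equation}\label{mean}
\int f(\theta+\theta')\,d\theta'=\widehat G+O(C^l\eta)\qquad\text{if }|\theta|=O(l).
\end{equation}
Let $a^1,a^2,\dots$ be independent random vectors, uniformly distributed in $Q$, and let $S_p=a^1+\dots+a^p$. We claim that
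\begin{equation}\label{mix}
\|\E f(\theta+\Omega S_p)-\widehat G\|_s\le C^l(\beta^{p/2}+\eta)\qquad\text{for }0\le p\le l,\ |\theta|\le3\pi l .
\end{equation}

Let $\theta'$ be uniform in $Q$ and independent of the $a^\nu$. Put $x^0=B\theta'$, and define $\tilde a^\nu\in Q$, $k^\nu\in\KK$ and $x^\nu$ successively by
$$
a^\nu+x^{\nu-1}=\tilde a^\nu+2\pi k^\nu,\qquad x^\nu=2\pi(1-B)k^\nu .
$$
This is possible because $|x^\nu|\le2\pi$ for all $\nu$. Conditionally on $\theta',a^1,\dots,a^{\nu-1}$, the vector $\tilde a^\nu$ is uniform in $Q$, and $k_j^\nu\ne0$ with probability $|x_j^{\nu-1}|/2\pi$. Hence $\tilde S_p=\tilde a^1+\dots+\tilde a^p$ has the same law as $S_p$, and $\sup_j\E|x_j^\nu|\le\beta\sup_j\E|x_j^{\nu-1}|$. For $x=x^p$ this gives, with Minkowski's inequality,
\begin{equation}\label{mom}
\sup_j\E x_j^2+\sup_j\E(\Omega x)_j^2\le C\beta^p .
\end{equation}
Adding the defining relations we find $\theta'+\Omega S_p=\Omega\tilde S_p+\Omega x+2\pi\sum k^\nu$. Put $\vartheta=\theta+\Omega\tilde S_p$. By \eqref{mean} and approximate periodicity, $\E f(\vartheta+\Omega x)=\widehat G+O(C^l\eta)$, whereas $\E f(\vartheta)=\E f(\theta+\Omega S_p)$. So we must estimate the expectation of
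\begin{equation}\label{diff}
\begin{split}
f(\vartheta+\Omega x)-f(\vartheta)={}&(e^{-i\Omega x}-1)f(\vartheta)\\
&+e^{-i(\vartheta+\Omega x)}\big[G(\vp^{B\vartheta}(\vp^x(u)))-G(\vp^{B\vartheta}(u))\big].
\end{split}
\end{equation}
The scalar product of the first term with a fixed unit vector $\zeta\in h^s$ is at most $\|(e^{i\Omega x}-1)\zeta\|_s$. By \eqref{mom} its expectation is $O(\beta^{p/2})$.

By \eqref{flow} the second term is at most $C^l\|\vp^x(u)-u\|$. Since $X_x\circ\vp^{tx}=d\vp^{tx}X_x$, we have $\|\vp^x(u)-u\|\le C\|X_x(u)\|$. Now we use Grothendieck's inequality (see \cite{P}): for a finite real array $(\alpha_{jj'})$ and vectors $y_j$ in the unit ball of a Hilbert space,
$$
\Big|\sum\alpha_{jj'}(y_j,y_{j'})\Big|\le C\sup_{|a|,|b|\le1}\Big|\sum\alpha_{jj'}a_jb_{j'}\Big| .
$$
Apply it to $\alpha_{jj'}=\langle X_{1_j}(u),X_{1_{j'}}(u)\rangle_m$ and to the random variables $x_j$, regarded as vectors of $L^2$. Passing to the limit in the finite sums we get
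$$
\E\|X_x(u)\|^2\le C\sup_j\E x_j^2\le C\beta^p .
$$
This proves \eqref{mix}.

Finally, with $\zeta_\nu=e^{i(\Omega-1)a^\nu}-1$ we have
$$
T^lG(u^\theta)-\tau^le^{i\theta}\widehat G=e^{i\theta}\,\E\Big[\prod_{\nu=1}^l(1+\zeta_\nu)\,\big(f(\theta+\Omega S_l)-\widehat G\big)\Big].
$$
Expand the product into $2^l$ terms. In a term with $l-p$ factors $\zeta_\nu$, condition on the corresponding $a^\nu$ and apply \eqref{mix} to the other $p$ vectors. Since $|\zeta_\nu|\le2\pi\beta$, this term is at most $(2\pi\beta)^{l-p}C^l(\beta^{p/2}+\eta)$. The lemma follows.
\end{proof}

To remove the factor $\tau^l$ we use the polynomials
$$
p_n(t)=\sum_{l=n}^{2n-1}\binom{2n-1}{l}t^l(1-t)^{2n-1-l}.
$$
The polynomial $p_n$ is divisible by $t^n$, the polynomial $1-p_n$ is divisible by $(1-t)^n$, and the sum of the moduli of the coefficients of $p_n$ is at most $9^n$. Put
$$
F_n=p_n(T)\,\id,\qquad P_a^n=p_n(T)P_a .
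$$
The flows preserve the fields $X_a$. From this and from \eqref{flow} we get, on $D$,
\begin{equation}\label{Fn}
dF_n\,X_a=p_n(T)X_a=iaF_n+P_a^n,\qquad |F_n-\id|_2^++|P_a^n|_2^+\le\e\,C^n\quad(|a|\le1).
\end{equation}

\begin{lemma}\label{l3}
Let $u$ be $\eta$-periodic with matrix $B$, let $n\ge2$, and put $\sigma=C^n(\beta^{n/2}+\eta)$ with $C$ large enough. Then for $|a|,|c|\le1$ and $\theta\in Q$:

i) $\|F_{n+1}(u)-F_n(u)\|_{m+\kappa}+\|P_a^{n+1}(u)-P_a^n(u)\|_{m+\kappa}\le\sigma$;

ii) the point $v=F_{n+1}(u)$ satisfies $v=\widehat{\id}+O(\sigma)$, and
$$
F_{n+1}(u^\theta)=e^{i\theta}v+O(\sigma),\qquad (dF_{n+1}X_{Bc})(u^\theta)=ic\,e^{i\theta}v+O(\sigma).
$$
\end{lemma}

\begin{proof}
Let $p$ be a polynomial of degree at most $2n+1$, divisible by $t^n$, with coefficients $O(C^n)$. By Lemma~\ref{l2}, if the bound and the Lipschitz constant of $G$ are $O(1)$, then
\begin{equation}\label{pT}
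p(T)G(u^\theta)=p(\tau)e^{i\theta}\widehat G+O(\sigma).
\end{equation}
If $p$ is also divisible by $(1-t)^{n-1}$, then expansion at $t=1$ gives $|p(\tau)|\le C^n\beta^{n-1}$. We obtain i) by taking $s=m+\kappa$, $\theta=0$, and the two pairs
$$
p=\frac{p_{n+1}-p_n}{t-1},\quad G=T\,\id-\id;\qquad\qquad p=p_{n+1}-p_n,\quad G=P_a .
$$
The first $G$ is bounded and Lipschitz as a map into $h^{m+\kappa}$ by \eqref{duh} and \eqref{flow}.

For ii) take $s=m$ and $p=p_{n+1}$, so that $p(\tau)=1+O(C^n\beta^n)$. The choice $G=\id$ gives the first two relations. For the third take $G=X_{Bc}-ic\,\id$. Then $p(T)G=dF_{n+1}X_{Bc}-icF_{n+1}$, so it suffices to show that $\widehat G=O(\eta)$. The function $e^{-i\theta}G(u^\theta)$ is the derivative $\p_cf$ of $f(\theta)=e^{-i\theta}u^\theta$ in the direction $c$. Using \eqref{mean}, first for $\p_cf$ and then for $f$, we get
$$
\widehat G=\int_0^1\!\!\int\p_cf(\theta+tc)\,d\theta\,dt+O(\eta)=\int\big(f(\theta+c)-f(\theta)\big)d\theta+O(\eta)=O(\eta).
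$$
\end{proof}

\section{Proof of the main theorem}\label{s4}

We first construct the invariant tori with low regularity, then recover the full regularity, and finally make the coordinates symplectic.
\medskip

\noindent{\bf Step 1. Invariant tori.} Let $q$ be a small absolute constant, let $\beta=q^6$ and $\e\le\beta$. For $n\ge7$ put
$$
\vr_n=1+2^{-n},\qquad \vr_n'=\tfrac12(\vr_n+\vr_{n+1}),\qquad \gamma_n=\tfrac12\beta-2q^n>0 .
$$
We prove the following statement by induction.
\smallskip

$({\rm A}_n)$ {\it There is a $C^2$ map $\Phi_n:\OO_{\vr_n}\to\OO_3$ with $F_n\circ\Phi_n=\id$, such that the fields $Y_a^n(v)=iav+P_a^n(\Phi_n(v))$ and their remainders \eqref{NR} satisfy, for $|a|\le1$,}
$$
|\Phi_n-\id|_1^+\le\gamma_n,\qquad |Y_a^n-iav|_1^+\le\gamma_n,\qquad |R_a^n|_0\le q^{2n}.
$$

Once $q$ is fixed, \eqref{Fn} allows us to choose $\e$ so small that $({\rm A}_7)$ holds. Assume $({\rm A}_n)$. Differentiating $F_n\circ\Phi_n=\id$ and using \eqref{Fn}, we get
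\begin{equation}\label{C2}
d\Phi_n\,Y_a^n=X_a\circ\Phi_n,\qquad |\Phi_n-\id|_2^++|Y_a^n-iav|_2^+\le C^n\quad(|a|\le1).
\end{equation}
These bounds come directly from \eqref{Fn} and $({\rm A}_n)$, so the constants do not accumulate in the induction. The main step is the following lemma, which is proved in Section~\ref{s5}.

\begin{lemma}\label{key}
Assume $({\rm A}_n)$ and let $\|v\|<\vr_n'$. Then the point $u=\Phi_n(v)$ is $C^nq^{3n}$-periodic with some matrix $B$. Moreover, for $\theta\in Q$ we have $u^\theta=\Phi_n(w^\theta)$ with $\|w^\theta\|\le\|v\|+Cq^{2n}$.
\end{lemma}

Since $\beta^{n/2}=q^{3n}$, Lemma~\ref{l3} applies at these points with $\sigma=C^nq^{3n}$. On $\OO_{\vr_n'}$ consider
$$
f=(F_{n+1}-F_n)\circ\Phi_n,\qquad f_a=(P_a^{n+1}-P_a^n)\circ\Phi_n,\quad |a|\le1 .
$$
Their norms $|\cdot|_0^+$ are at most $\sigma$ and their norms $|\cdot|_2^+$ are at most $C^n$. By \eqref{int}, their norms $|\cdot|_1^+$ are at most $C^nq^{3n/2}$. So $\id+f=F_{n+1}\circ\Phi_n$ is bi-Lipschitz on $\OO_{\vr_n'}$ and has an inverse $\Theta:\OO_{\vr_{n+1}}\to\OO_{\vr_n'}$ with $|\Theta-\id|_1^+\le C^nq^{3n/2}$.

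Put $\Phi_{n+1}=\Phi_n\circ\Theta$. Then $F_{n+1}\circ\Phi_{n+1}=\id$ and $Y_a^{n+1}-iav=(Y_a^n-iav+f_a)\circ\Theta$. By \eqref{C2},
\begin{equation}\label{incr}
|\Phi_{n+1}-\Phi_n|_1^++|Y_a^{n+1}-Y_a^n|_1^+\le C^nq^{3n/2}\le q^n\le\gamma_{n+1}-\gamma_n .
\end{equation}
This gives the first two inequalities in $({\rm A}_{n+1})$.

For the third, take $v\in\OO_{\vr_{n+1}}$ and apply Lemma~\ref{key} to $u=\Phi_n(\Theta(v))$. The points $w^\theta$ lie in $\OO_{\vr_n'}$, and Lemma~\ref{l3}~ii) gives $(\id+f)(w^\theta)=e^{i\theta}v+O(\sigma)$. Hence $u^\theta=\Phi_{n+1}(e^{i\theta}v)+O(\sigma)$. The last relation of that lemma and \eqref{Fn} now yield
$$
Y_{Bc}^{n+1}(e^{i\theta}v)=ic\,e^{i\theta}v+O(C^n\sigma),\qquad\theta\in Q,\ |c|\le1 .
$$
So $MY_{Bc}^{n+1}(v)$, and therefore $N_{Bc}^{n+1}(v)$, equals $icv+O(C^n\sigma)$. Thus $|R_a^{n+1}|_0\le C^nq^{3n}\le q^{2n+2}$, and $({\rm A}_{n+1})$ is proved.

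By \eqref{incr}, \eqref{C2} and \eqref{int}, $|\Phi_{n+1}-\Phi_n|^+_{7/4}\le C^nq^{n/8}$. So on $\OO_1$ the maps $\Phi_n$ converge in $C^{7/4}$ to a bi-Lipschitz diffeomorphism $\Phi$ onto an open set. The fields $Y_a^n$ converge in $C^1$ to fields $Y_a$ with zero remainder. We claim that
\begin{equation}\label{conj}
\begin{gathered}
d\Phi\,Y_a=X_a\circ\Phi,\qquad Y_a(v)=i(\Omega(v)a)v,\\
\Omega(e^{i\theta}v)=\Omega(v),\qquad M\Phi=\id .
\end{gathered}
\end{equation}
Only the last identity needs proof. The operator $\Omega(v)$ is a limit of matrices (see Section~\ref{s5}), and $\|\Omega(v)-1\|\le\beta/2$. By the first three identities, $u=\Phi(v)$ is $0$-periodic with matrix $\Omega(v)^{-1}$, and $u^\theta=\Phi(e^{i\theta}v)$. So $F_n(u)\to M\Phi(v)$ by Lemma~\ref{l3}~ii). On the other hand, $F_n(u)-v=F_n(\Phi(v))-F_n(\Phi_n(v))=O(C^nq^n)$.

Applying $M$ to the first identity we obtain $Y_a=iav+M(P_a\circ\Phi)$, that is,
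\begin{equation}\label{Om}
i(\Omega-1)a=\la[P_a\circ\Phi].
\end{equation}
The point $\Phi(0)$ is a zero of $X_{(1,1,\dots)}$, so $\Phi(0)=0$. Then $\Omega(0)=1$ by \eqref{Om}. It follows that $d\Phi(0)$ commutes with the rotations, and $M\Phi=\id$ gives $d\Phi(0)=\id$.

On $\Phi(\OO_1)$ we define
$$
F=\Phi^{-1},\quad B(u)=\Omega(F(u))^{-1},\quad \chi_c(u)=X_{B(u)c}(u),\quad \rho^\theta(u)=\vp^{B(u)\theta}(u).
$$
By \eqref{conj}, $F$ conjugates $\chi_c$ to $icv$, the map $\rho^\theta$ is the time-one map of $\chi_\theta$, and
\begin{equation}\label{boch}
\rho^\theta=\Phi\circ e^{i\theta}\circ F,\qquad F=\int e^{-i\theta}\rho^\theta\,d\theta .
\end{equation}

\noindent{\bf Step 2. Smoothness.} For $k\in\KK$ put $b_k(u)=(B(u)-1)k$. By \eqref{Om} and Lemma~\ref{l1}, these are uniformly H\"older maps into $\ell^\infty_\kappa$, with exponent $3/4$. Consider
$$
\Xi_k(b,u)=X_{k+b}(u)-iku-\frac1{4\pi}\Big(\vp^{2\pi(k+b)}(u)-\vp^{-2\pi(k+b)}(u)\Big).
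$$
Since $e^{2\pi ik}=1$, the maps $\Xi_k:\ell^\infty_\kappa\times D\to h^{m+\kappa}$ are uniformly $C^r$.

Let $y=b-b_k(u)$. Then $\vp^{\pm2\pi(k+b)}(u)=\vp^{\pm2\pi y}(u)$ and $X_{k+b}(u)=\chi_k(u)+X_y(u)$. The curve $t\mapsto\vp^{ty}(u)-u\in h^{m+\kappa}$ has velocity $X_y(u)$ at $t=0$, and its third derivative is $O(\|y\|^3_{\ell^\infty_\kappa})$. The quadratic terms cancel in the symmetric difference. Taking $b=b_k(u_0)$ we obtain
$$
\chi_k(u)-iku=\Xi_k(b_k(u_0),u)+O(\|u-u_0\|^{9/4})\quad\text{in }h^{m+\kappa}.
$$

We use the converse of Taylor's theorem \cite[\S2]{AR}. It states that a map between Banach spaces is $C^2$ if at each point $u_0$ it has a second order expansion whose coefficients are continuous in $u_0$, and whose remainder divided by $\|u-u_0\|^2$ tends to zero as $u$ and $u_0$ tend to a common point. The coefficients are then the Taylor coefficients. Hence the maps $\chi_k-iku$ are uniformly $C^2$ into $h^{m+\kappa}$, and
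\begin{equation}\label{boot}
d^2\chi_k(u)=(\p_u^2\Xi_k)(b_k(u),u).
\end{equation}

Suppose that these maps are uniformly $C^s$ for an integer $s$, $2\le s\le r$. By linearity so are the maps $\chi_\theta-i\theta u$, $\theta\in Q$, and therefore the maps $\rho^\theta-e^{i\theta}$. By \eqref{boch} the map $F-\id$ is $C^s$ into $h^{m+\kappa}$, and so is $\Phi-\id$. By \eqref{Om}, the maps $b_k$ are uniformly $C^{s-1}$. Now \eqref{boot} shows that the maps $\chi_k-iku$ are uniformly $C^{\min(s+1,r)}$.

By induction, $\chi_\theta-i\theta u$, $\rho^\theta-e^{i\theta}$, $F-\id$ and $\Phi-\id$ are uniformly $C^r$ into $h^{m+\kappa}$, and $B$ is $C^{r-1}$.
\medskip

\noindent{\bf Step 3. Analyticity.} Let $r=\om$. We show that the Taylor series of $\Phi$, $Y$ and $\Omega$ at the origin converge. Their sums then satisfy \eqref{conj} near the origin, and we use these sums in place of $\Phi,Y,\Omega$ from Step~4 on.

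For a power series $G=\sum G_p$, let $\|G_p\|$ be the norm of the symmetric $p$-linear map associated with the homogeneous term $G_p$. We write $G\ll\sum g_px^p$ if $\|G_p\|\le g_p$ for all $p$, and we put $\dot G=\sum(p-1)G_p$. The nonlinear terms of $\Phi$ are measured in $h^{m+\kappa}$, and those of $Y$ and $P$ in $\LL(\ell^\infty,h^{m+\kappa})$. Let
$$
z(x)=\sum_{p\ge2}(p-1)\big(\|\Phi_p\|+\|Y_p\|\big)x^{p-1}.
$$
Then $\dot\Phi,\dot Y\ll xz$ and $d\Phi-\id\ll2z$, and $\Phi\ll x(1+z)$ as a series with values in $h^m$. By \eqref{lam}, $\Omega-1\ll2z$, so $\Omega^{-1}-1\ll2z/(1-2z)$.

The first identity in \eqref{conj} remains true if each map $G$ in it is replaced by $t^{-1}G(t\,\cdot)$. Differentiating at $t=1$ we get
$$
d\dot\Phi\,Y_a+d\Phi\,\dot Y_a=\dot P_a(\Phi)+dX_a(\Phi)\dot\Phi .
$$
Substitute $a=\Omega(v)^{-1}c$ and write $L_cG=dG\,(icv)-icG$. The result is
$$
L_c\dot\Phi+\dot Y_c=\Gamma_c:=\dot P_a(\Phi)+dP_a(\Phi)\dot\Phi+i(a-c)\dot\Phi-(d\Phi-\id)\dot Y_a-\dot Y_{a-c}.
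$$
Since $P$ is analytic and $P=O(u^2)$, the bounds above give $\Gamma\ll x\,{\cal G}(x,z)$. Here ${\cal G}=x\,{\cal G}_1(x,z)+z^2{\cal G}_2(z)$, and ${\cal G}_1,{\cal G}_2$ are convergent series with non-negative coefficients.

We have $ML_c=0$ and $M\dot Y_c=\dot Y_c$, so $\dot Y_c=M\Gamma_c$. Also $M\dot\Phi=0$. Integrating the derivative of $t\mapsto e^{-it\theta}\dot\Phi(e^{it\theta}v)$ we find
$$
\dot\Phi(v)=-\int\!\!\int_0^1e^{-it\theta}(\Gamma_\theta-M\Gamma_\theta)(e^{it\theta}v)\,dt\,d\theta .
$$
Therefore $\|\dot\Phi_p\|+\|\dot Y_p\|\le(2\pi+1)\|\Gamma_p\|$, and $z\ll8\,{\cal G}(x,z)$. The coefficient of $x^p$ on the right involves only lower coefficients of $z$. So $z$ is majorised by the solution of $Z=8\,{\cal G}(x,Z)$, $Z(0)=0$, which is analytic by the implicit function theorem.
\medskip

\noindent{\bf Step 4. Properties of the torus action.} The map $f=H\circ\Phi-I$ is rotation invariant and $C^2$, and $d^2f(0)=0$. By Lemma~\ref{l1}~ii), on a small ball it is a $\frac12$-Lipschitz function of $I$ in the norm of $\ell^1_{2m}$. So $H\circ\Phi$ is an injective function of $I$ there. That is, near the origin the level sets of $H$ are the orbits of $\rho$.

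The maps $\rho^\theta$ are symplectic. Indeed, with $a=B(u)\theta$,
$$
d\rho^\theta(u)\xi=d\vp^a(u)\big(\xi+X_{(dB(u)\xi)\theta}(u)\big).
$$
The map $\vp^a$ is symplectic, and $\om_0(X_b,X_{b'})=0$ for all $b,b'$. So $((\rho^{t\theta})^*\om_0)(\xi,\zeta)$ is an affine function of $t\in\R$. By \eqref{boch} it is bounded, and hence constant.

It remains to find a symplectic germ $\Psi$, tangent to the identity, which has the regularity stated in c) and satisfies
\begin{equation}\label{goal}
\Psi\circ\rho^\theta=e^{i\theta}\Psi .
\end{equation}
Then a) holds on $U=\Psi^{-1}(\OO_\delta)$ for small $\delta$. The Hamiltonian vector field of $\sum c_jI_j\circ\Psi$ is $\chi_c$, so d) follows from Steps 2 and~3.
\medskip

\noindent{\bf Step 5. Symplectic coordinates for $r=\infty,\om$.} Put $\om_1=\Phi^*\om_0$ and $\Phi_\theta=e^{-i\theta}\circ\Phi\circ e^{i\theta}$. By Step~4 the form $\om_1$ is rotation invariant, so $\om_1=\Phi_\theta^*\om_0$. Thus $\om_1(\xi,(d\Phi_\theta)^{-1}\zeta)=\om_0(d\Phi_\theta\,\xi,\zeta)$. We average in $\theta$ and use $M\Phi=\id$ to get
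$$
\om_1(\xi,\zeta)=\om_0(\xi,A(v)\zeta),\qquad A(v)=\Big(\int d\Phi_\theta(v)^{-1}d\theta\Big)^{-1}.
$$
Here $A-\id$ is a $C^r$ map into $\LL(h^m,h^{m+\kappa})$, and it vanishes at the origin. Define
$$
A_t=\id+t(A-\id),\qquad W(v)=\int_0^1s\,(A(sv)-\id)v\,ds,\qquad V_t=-A_t^{-1}W .
$$
By the Poincar\'e lemma, $\om_1-\om_0=d\alpha$ with $\alpha=\om_0(W,\cdot)$. For $\om_t=\om_0+t(\om_1-\om_0)$ we have $\om_t(V_t,\cdot)=-\alpha$. Hence the time-one map $\phi$ of the field $V_t$ satisfies $\phi^*\om_1=\om_0$.

The field $V_t$ commutes with the rotations, is $O(\|v\|^2)$, and is $C^r$ into $h^{m+\kappa}$. So $\phi-\id$ has the same properties, and $\Psi=\phi^{-1}\circ F$ is the required map.
\medskip

\noindent{\bf Step 6. Symplectic coordinates for finite $r$.} The argument of Step~5 would lose a whole derivative, so we average Cayley transforms instead. In this step the constants depend on $r$.

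Consider any local symplectic action $\rho$ of the torus, defined on a ball of radius between $3/2$ and $2$. Put
$$
g_\theta=e^{-i\theta}\rho^\theta,\qquad E_s=\sup_\theta|g_\theta-\id|_s^+ ,
$$
and suppose that $E_{r-1}$ is small. After reducing the radius by $CE_0$ we can define
$$
V_\theta=\frac{g_\theta-\id}2\circ\Big(\frac{g_\theta+\id}2\Big)^{-1},\quad V=\int V_\theta\,d\theta,\quad \Upsilon=(\id+V)\circ(\id-V)^{-1},
$$
and the new action $\tilde\rho^\theta=\Upsilon\circ\rho^\theta\circ\Upsilon^{-1}$. Note that $g_\theta=(\id+V_\theta)\circ(\id-V_\theta)^{-1}$. A map of this form is symplectic if and only if $\om_0(dV_\theta\,\xi,\zeta)+\om_0(\xi,dV_\theta\,\zeta)=0$. This condition is linear in $V_\theta$, so $\Upsilon$ is symplectic.

In $h^{m+\kappa}$ we have $g_\theta=\id+2V_\theta+O(E_0E_1)$ and $\Upsilon=\id+2V+O(E_0E_1)$. So $\Upsilon$ differs by $O(E_0E_1)$ from $g=\int g_\theta\,d\theta$, and $g\circ\rho^\theta=e^{i\theta}g$. This gives the first of the estimates
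\begin{equation}\label{cay}
\tilde E_0\le CE_0E_1,\qquad \tilde E_r\le CE_r,\qquad |\Upsilon-\id|_l^+\le CE_l\quad(l=0,\dots,r).
\end{equation}
The other two follow from the chain rule, since each of its terms contains at most one derivative of order $r$, and $E_{r-1}$ is small.

After a rescaling, our action satisfies $E_r\le\e_0$ on $\OO_2$, with $\e_0$ as small as we wish. Iterate the construction, and denote the norms after $n$ steps by $E_s^{(n)}$. By \eqref{cay} and \eqref{int},
$$
E_r^{(n)}\le C^n,\qquad E_0^{(n+1)}\le C^{n+1}\big(E_0^{(n)}\big)^{3/2},\qquad E_{r-1}^{(n)}\le C^{n+1}\big(E_0^{(n)}\big)^{1/r}.
$$
For small $\e_0$, induction gives $E_0^{(n)}\le\e_0^{(4/3)^n}$. So the radii stay above $3/2$, the sum $\sum_nE_{r-1}^{(n)}$ is small, and the iteration can be continued indefinitely.

On $\OO_1$ the compositions $\Psi_n=\Upsilon_n\circ\dots\circ\Upsilon_0$ therefore have bounded norms $|\Psi_n-\id|^+_{r-1}$, and
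$$
|\Psi_n-\id|_r^+\le C^{n+1},\qquad |\Psi_n-\Psi_{n-1}|_0^+\le CE_0^{(n)}.
$$
By \eqref{int}, $\Psi_n-\id$ converges in $|\cdot|_s^+$ for every $s<r$. The limit $\Psi$ of the maps $\Psi_n$ is symplectic, is tangent to the identity and satisfies \eqref{goal}. This proves Theorem~\ref{t1}, subject to Lemma~\ref{key}.

\section{Proof of Lemma \ref{key}}\label{s5}

We drop the index $n$ from $\Phi_n$ and $Y^n$, and define $\Omega,N,R$ by \eqref{NR}. We put $\eta=q^{2n}$, and write $\sigma$ for any quantity of the form $C^nq^{3n}$. By $({\rm A}_n)$, \eqref{C2}, \eqref{Nest} and \eqref{int}, for $|a|\le1$,
\begin{equation}\label{NRb}
|N_a-iav|_1\le\beta,\qquad|N_a|_2\le C^n,\qquad|R_a|_0\le\eta,\qquad|R_a|_1\le C^nq^n .
\end{equation}
By Lemma~\ref{l1}, $\|\Omega-1\|\le\beta/2$ and $\Omega$ is $C^n$-Lipschitz. The vector $N_a(v)$ is continuous in $a$, on bounded sets, in the product topology. So $\Omega(v)$ is a matrix if all $v_j\ne0$, and by continuity it is a matrix for all $v$.

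Let $\psi^a$ be the time-one map of $Y_a$, where $|a|\le20$. The field $N_a$ is tangent to the standard tori, so the norm changes by $O(\eta)$ along a trajectory. Thus all trajectories below stay in $\OO_{\vr_n}$, and $\Phi\circ\psi^a=\vp^a\circ\Phi$. This proves the last assertion of the lemma, for any matrix $B$ with $\|B-1\|\le\beta$. Comparing with the flow of $N_a$ we get
\begin{equation}\label{appr}
\psi^a(v)=e^{i\Omega(v)a}v+O(\eta).
\end{equation}

\noindent{\bf Choice of the matrix.} Fix $v\in\OO_{\vr_n'}$ and put
$$
B_0=\Omega(v)^{-1},\qquad w=\int e^{-i\theta}\psi^{B_0\theta}(v)\,d\theta,\qquad B=\Omega(w)^{-1},
$$
$$
g(\theta)=e^{-i\theta}\psi^{B\theta}(v)-w .
$$
Then $\|B-1\|\le\beta$. By \eqref{appr}, $w=v+O(\eta)$. Applying \eqref{appr} at the point $w$ we see that $g(\theta)=O(\eta)$ for $|\theta|\le3\pi$.

For $\theta\in Q$ the vector $y=(B-B_0)\theta$ is $O(C^n\eta)$. Hence
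$$
\psi^{B\theta}(v)=\psi^y(\psi^{B_0\theta}(v))=\psi^{B_0\theta}(v)+e^{i\theta}N_y(v)+O(C^n\eta^2).
$$
Since $N_y(v)$ is an odd function of $\theta$, it follows that
\begin{equation}\label{gmean}
\int g(\theta)\,d\theta=O(\sigma).
\end{equation}
Put
$$
\xi_k=\psi^{2\pi Bk}(v)-v,\qquad\Delta=\sup_{k\in\KK}\|\xi_k\|=O(\eta).
$$
Since $\Phi$ is $2$-Lipschitz, we have to show that $\Delta=O(\sigma)$.
\medskip

\noindent{\bf The vectors $\xi_k$ are almost radial.} Let $k\in\KK$. As $N_a$ commutes with the rotations, the derivative of $g$ in the direction $k$ is
$$
\p_kg=N_{Bk}(w+g)-ik(w+g)+e^{-i\theta}R_{Bk}(e^{i\theta}(w+g)).
$$
We have $N_{Bk}(w)=ikw$. So by \eqref{NRb},
\begin{equation}\label{dg}
\p_kg=A_kg+e^{-i\theta}R_{Bk}(e^{i\theta}w)+O(\sigma),\qquad A_k=dN_{Bk}(w)-ik=O(\beta).
\end{equation}
For $\theta\in Q$ the differential of $e^{-i\theta}\psi^{B\theta}$ is $\id+O(\beta)$. Since the flows commute,
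\begin{equation}\label{gper}
g(\theta+2\pi k)-g(\theta)=e^{-i\theta}\big(\psi^{B\theta}(v+\xi_k)-\psi^{B\theta}(v)\big)=\xi_k+O(\beta\Delta).
\end{equation}
Together with \eqref{gmean} this shows that $\int g(\theta+tk)\,d\theta=O(\Delta+\sigma)$ for $0\le t\le2\pi$.

Now integrate \eqref{dg} along the segment from $\theta$ to $\theta+2\pi k$, average in $\theta$, and compare with \eqref{gper}. We get $\xi_k=2\pi MR_{Bk}(w)+O(\beta\Delta+\sigma)$. The sequence $b=2\pi\la[R_{Bk}](w)$ is real, and $|b|\le C^nq^n$ by \eqref{NRb}. Hence $\eta|b|=O(\sigma)$, and
\begin{equation}\label{rad}
\xi_k=bv+O(\beta\Delta+\sigma).
\end{equation}

\noindent{\bf The integrals exclude a radial displacement.} For $c\in\ell^\infty$ let $K_c=\sum c_jj^{2m}H_j$, and let $W_c$ be its gradient with respect to $\langle\cdot,\cdot\rangle_m$. By i) and our normalisation, $|W_c-cu|_1\le\e|c|$. So by Lemma~\ref{l1} the sequence $\la_c=\la[W_c\circ\Phi](v)$, which is linear in $c$, satisfies $|\la_c-c|\le C\beta|c|$. We can therefore choose $c$, with $|c|\le2|b|$, such that
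$$
\la_c=b+ib',\qquad b'\in\ell^\infty,\quad|b'|\le|b| .
$$
Put $u=\Phi(v)$ and $W=W_c(u)$.

The function $K_c$ is invariant under the flows. So $W$ is the image of $W_c(\vp^a(u))$ under the $h^m$-adjoint of $d\vp^a(u)$. For $a=B_0\theta$, $\theta\in Q$, we have $d\vp^a(u)=e^{i\theta}+O(\beta)$, and hence
$$
e^{-i\theta}W_c(\vp^{B_0\theta}(u))=W+O(\beta\|W\|).
$$
By \eqref{appr}, $\vp^{B_0\theta}(u)=\Phi(e^{i\theta}v)+O(\eta)$. Averaging in $\theta$ we obtain
\begin{equation}\label{W}
bv+ib'v=W+O(\beta\|W\|+\sigma).
\end{equation}
The vectors $bv$ and $ib'v$ are orthogonal, so both are $O(\|W\|+\sigma)$.

Each of them is close to a vector which is almost orthogonal to $W$. First, let $\zeta=\vp^{2\pi Bk}(u)-u=\Phi(v+\xi_k)-\Phi(v)$. By \eqref{rad}, and by Taylor's formula applied to $K_c(u+\zeta)=K_c(u)$,
$$
\zeta=bv+O(\beta\Delta+\sigma),\qquad\langle W,\zeta\rangle_m=O(|c|\Delta^2)=O(\sigma\Delta).
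$$
Second, let $\zeta'=X_{B_0b'}(u)=d\Phi(v)Y_{B_0b'}(v)$. By \eqref{NRb}, and because $K_c$ is conserved,
$$
\zeta'=ib'v+O(\beta\|b'v\|+\sigma),\qquad\langle W,\zeta'\rangle_m=0 .
$$
By \eqref{W}, $W=\zeta+\zeta'+O(\beta\|W\|+\beta\Delta+\sigma)$. Taking the scalar product with $W$ gives
$$
\|W\|^2\le C\|W\|\,(\beta\|W\|+\beta\Delta+\sigma)+C\sigma\Delta .
$$
Since $\beta$ is small, $\|W\|\le C(\beta\Delta+\sigma+\sqrt{\sigma\Delta})$. By \eqref{rad} and \eqref{W} the same bound holds for $\|\xi_k\|$. Taking the supremum over $k\in\KK$ we arrive at
$$
\Delta\le C\big(\beta\Delta+\sigma+\sqrt{\sigma\Delta}\big).
$$
Hence $\Delta=O(\sigma)$, and Lemma~\ref{key} is proved. \hfill$\square$

\end{document}
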